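# Shadows of Rotating STU Black Holes: Exact Shape and Sharp Size Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shadow of the rotating black holes of gauged STU supergravity for four independent charges and any spin, inclination and gauge coupling $g\ge0$. The shadow is an intersection of round caps on the sky, fixed by one explicitly factorized quartic. We prove that its half-width obeys the sharp bounds $\frac{3\sqrt3}{2}R_+\le R_{\rm sh}\le3\sqrt3\,M$, where $4\pi R_+^2$ is the horizon area and $M$ is the mass. We refine the upper bound in terms of the charges, and we bound the radius of the photon orbit behind each point of the edge. For $g=0$ this proves, for the Cvetič–Youm family, every inequality of the Feng–Lü conjecture that involves the shadow. As applications, we obtain limits on the charge of M87$^\star$ and Sgr A$^\star$ that are independent of spin, inclination and charge configuration, and we show that the static shadow radius tracks the entropy for arbitrary charges.

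## I. Introduction

The images of M87$^\star$ and Sgr A$^\star$ [1] have made the size of a black hole shadow measurable. Shadows are also used to probe the phase structure of anti-de Sitter (AdS) black holes [2]. Both uses depend on how the shadow is related to the mass, the charges and the entropy.

STU supergravity is a natural setting for this question, since its black holes are known exactly and carry four charges. Sekhmani et al. [3] studied the static AdS solutions with one to four equal charges. Their plots show the shadow growing with the charge parameter and, in two configurations, with the horizon radius. They left rotation for future work. For arbitrary static charges, Cvetič, Gibbons and Pope [4] had shown that the photon sphere is unique and that its position is independent of $g$.

Lü and Lyu [5] proposed the inequalities

$$\tfrac32R_+\le R_{\rm ph}\le \frac{R_{\rm sh}}{\sqrt3}\le 3M \tag{1}$$

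for the horizon, photon sphere and shadow radii. In spherical symmetry, such bounds follow from energy conditions [6,7]. Feng and Lü [8] conjectured that (1) survives rotation, with $R_{\rm sh}$ the horizontal half-width of the shadow. They tested this on examples that include the ungauged rotating STU black holes of Cvetič and Youm [9]. At general inclination, their evidence was numerical or perturbative even for Kerr. The question is not automatic, since rotation enlarges some shadows in Hořava gravity [10].

For unequal charges, the usual parametrization of the shadow edge contains square roots, and Ref. [11] gave explicit formulas only for pairwise equal charges. The rotating four-charge solution with $g\ne0$ was published only recently, by Ma and Lü [12] and by Wu and Wu [13]. The latter showed that its null geodesics separate and listed its shadow as a topic for further study.

Here we find that shadow in closed form. We write the radial potential as the discriminant of a polynomial that is quadratic in each of two variables, and then eliminate the radius. The resulting description by circles complements the descriptions of the Kerr edge by projected positions [14] and by conics [15]. Our main result is

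$$\boxed{\ \frac{3\sqrt3}{2}R_+\le R_{\rm sh}\le b(\sqrt\Xi M,Q_i)\le b_{\rm RN}(\sqrt\Xi M,\bar Q)\le3\sqrt{3\Xi}\,M.\ } \tag{2}$$

Here $\Xi=1-g^2a^2\le1$ and $\bar Q=\frac14\sum_iQ_i$. The functions $b$ and $b_{\rm RN}$ are the shadow radii of the static ungauged STU and Reissner–Nordström black holes. We also prove a pointwise strengthening of $R_{\rm ph}\le R_{\rm sh}/\sqrt3$. The first link of (1), which does not involve the shadow, is not proved here.

Section II reviews the solution. Section III derives the shadow and the bounds. Section IV compares them with observations, and Section V treats the phase structure. The appendices contain the algebraic identities and estimates.

## II. Rotating black holes in gauged STU supergravity

### A. The solution

The parameters are $m>0$, $a\ge0$ with $ga<1$, and four boosts $\delta_i\ge0$. Write $s_i=\sinh\delta_i$, $c_i=\cosh\delta_i$, $\Pi_s=\prod s_i$, $\Pi_c=\prod c_i$, $q_i=2ms_i^2$ and $r_i=r+q_i$. Define

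$$\begin{aligned}
&P=r_1r_2r_3r_4,\qquad G=r^2-2mr,\qquad \Delta=G+a^2,\qquad B=2m[r\Pi_c-(r-2m)\Pi_s],\\
&U=r_1r_2+r_3r_4-G-4m^2(c_1c_2s_3s_4-s_1s_2c_3c_4)^2 .
\end{aligned}\tag{3}$$

These satisfy $P=B^2+GU$, so $U$ is symmetric in the four charges. With $u=a\cos\theta$ and $k=a\sin\theta$, set

$$\begin{aligned}
&W=B^2+(G+u^2)(U+u^2),\qquad F=W|_{\theta=0},\qquad N=F-k^2\Delta,\\
&\Delta_r=(1+g^2U)\Delta+g^2B^2=\Xi\Delta+g^2F,\qquad \Delta_\theta=1-g^2u^2 .
\end{aligned}\tag{4}$$

The metric is [12,13]

$$ds^2=-\frac{\sqrt W\Delta_r\Delta_\theta}{\Xi N}dt^2+\frac{N\sin^2\theta}{\Xi\sqrt W}\Big(d\phi-\frac{a\Delta_\theta B}{N}dt\Big)^2+\sqrt W\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big).\tag{5}$$

It reduces to the metric of [3] for $a=0$, and to that of [9] for $g=0$. The conserved quantities are

$$M=\frac{m+\frac14\sum_i q_i}{\Xi},\qquad J=\frac{ma(\Pi_c-\Pi_s)}{\Xi},\qquad Q_i=\sqrt{\frac{q_i(q_i+2m)}{\Xi}} .\tag{6}$$

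We normalize the charges so that $Q_i=Q$ gives the Kerr–Newman charge $Q$. At $a=0$ they are twice those of [3].

### B. Horizon properties

We assume throughout that the solution is a regular black hole: the largest zero $r_+$ of $\Delta_r$ is positive, and $W>0$ for $r\ge r_+$. Extremal horizons are allowed. The entropy is $S=\pi R_+^2$, with $\Xi R_+^2=\sqrt{F(r_+)}$.

Let $A=1+g^2U(r_+)$, and let $\Omega$ be the angular velocity of the horizon. Equations (4) and (5) give

$$\Delta(r_+)=-g^2\Xi R_+^4,\qquad B(r_+)^2=\Xi AR_+^4,\qquad \Omega=\frac{aA}{B(r_+)},\tag{7}$$

$$W(r_+,\theta)=\Delta_\theta\Xi R_+^4-k^2\big[U(r_+)+u^2\big]>0 .\tag{8}$$

In particular $\Delta(r_+)\le0$, so $a\le m$.

From $c_ic_j\ge1+s_is_j$ we get $\Pi_c-\Pi_s\ge1$, and hence $B\ge2mr$ for $r\ge0$. Thus $A>0$ and

$$\zeta_H\equiv\Delta(r_+)/B(r_+)\in(-1,0].\tag{9}$$

Finally, $-GF=-\Delta P+a^2B^2-a^2G\Delta$ identically. At $r_+$, the right side does not increase if $P$ and $B$ are replaced by their uncharged values $r^4$ and $2mr$. For $a>0$ we have $G(r_+)<0$, and for $a=0$ we have $F=P$. In both cases,

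$$\Xi R_+^2\ge r_+^2+a^2 .\tag{10}$$

## III. Optical properties

### A. Null geodesics and celestial coordinates

Let $E=-p_t>0$ and $L=p_\phi$. The null Hamilton–Jacobi equation separates [13] into

$$C=\frac{\Delta_\theta}{\Xi}p_\theta^2+\frac{L^2}{\sin^2\theta}-\frac{u^2E^2}{\Delta_\theta},$$

$$\frac{\Delta_r^2}{\Xi}p_r^2=\mathcal R(r)\equiv(E^2-g^2C)(B^2+\Delta U)-C\Delta-2aELB+a^2L^2(1+g^2U),$$

where $C$ is constant. A ray that reaches infinity transversally has $E^2-g^2C>0$, and we scale its affine parameter so that $E^2-g^2C=1$. Then

$$\mathcal R=(B-aEL)^2+(\Delta+g^2a^2L^2)(U-C).\tag{11}$$

From now on $\theta$, $u$, $k$ and $\Delta_\theta$ refer to an observer at $r\to\infty$. Define $X=-L/\sin\theta$ and $Y=\sqrt{\Delta_\theta/\Xi}\,p_\theta$, taking limits on the rotation axis. Then

$$E=\sqrt{\Delta_\theta}\,\Gamma,\quad aL=-kX,\quad C=\Delta_\theta(X^2+Y^2)-u^2,\quad \Gamma=\sqrt{1+g^2(X^2+Y^2)} .\tag{12}$$

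The shadow is the open set of points $(X,Y)$ for which $\mathcal R>0$ on $r\ge r_+$.

For $g=0$, $X$ and $Y$ are the usual celestial coordinates. For $g>0$, the vector $(\Gamma,gX,gY)$ is the photon momentum along the boundary, in units of its normal momentum. It lies on the unit hyperboloid, and boosts of the observer along the boundary act on it by isometries. The sky is therefore naturally a hyperbolic plane.

On the axis $Y=0$, put $gX=\sinh\chi$. We shall see that the shadow meets this axis in an interval $\chi_-<\chi<\chi_+$, and we define

$$R_{\rm sh}=\frac1g\sinh\frac{\chi_+-\chi_-}{2}.\tag{13}$$

Thus $gR_{\rm sh}$ is the tangent of the angular half-width, for the observer who sees this chord centered. Formulas of this kind are read as limits at $g=0$, where (13) is the Feng–Lü radius $(X_+-X_-)/2$. For $a=0$, the critical impact parameter used in [3] is $r_s=R_{\rm sh}/\sqrt{1+g^2R_{\rm sh}^2}$.

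At the horizon, $\mathcal R(r_+)=\Xi R_+^4(E-\Omega L)^2$. Since $\partial_t+\Omega\partial_\phi$ is the future null generator there, every ray in the shadow has $E>\Omega L$. For rays violating this condition we shall need

$$E\le\Omega L\quad\Longrightarrow\quad aL\ge\sqrt\Xi R_+^2\ \ \text{and}\ \ C>U(r_+).\tag{14}$$

To prove it, write $\tilde U=U(r_+)+u^2$. The hypothesis gives $\Delta_\theta\Xi R_+^4\Gamma^2\le k^2X^2(\Delta_\theta+g^2\tilde U)$. Using (8) on the right side gives the first conclusion. Using it on the left gives $\tilde U(1+g^2Y^2)<\Delta_\theta X^2$, and hence the second.

### B. The exact shadow

The potential (11) is one quarter of the discriminant in $\zeta$ of

$$f(r,\zeta)=\zeta^2(U-C)+2\zeta(B-aEL)-\Delta-g^2a^2L^2 .$$

For $|\zeta|<1$, $f$ is a strictly concave quadratic in $r$. By Appendix A, its maximum over real $r$ is

$$V(\zeta)=\Phi(\zeta)-\zeta^2C-2\zeta aEL-g^2a^2L^2,\qquad \Phi(\zeta)=\frac{m^2\prod_{j=0}^3(1+\gamma_j\zeta)}{1-\zeta^2}-a^2 .\tag{15}$$

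The $\gamma_j$ are the four numbers $\cosh(\delta_1\pm\delta_2\pm\delta_3\pm\delta_4)$ with an even number of minus signs. Let $\zeta_L=-g^2aL/E$, which lies in $(-1,1)$ by (12). We claim that

$$\boxed{\ (X,Y)\ \text{is in the shadow}\iff E>\Omega L\ \text{ and }\ V(\zeta)>0\ \text{ for all }\ \zeta_L<\zeta<1.\ }\tag{16}$$

Both sides require $E>\Omega L$, so assume it. From (4) and (7),

$$g^2f(r_+,\zeta)=A(\zeta-\zeta_H)^2-E^2(\zeta-\zeta_L)^2,\qquad E(\zeta_H-\zeta_L)=\zeta_H(E-\Omega L).\tag{17}$$

For $g>0$ this gives $\zeta_H<\zeta_L$. For $g=0$ we have $\zeta_H=\zeta_L=0$ and $f(r_+,\zeta)=\zeta^2(U-C)+2\zeta B(E-\Omega L)$. In both cases $f(r_+,\zeta)>0$ for $\zeta$ slightly above $\zeta_L$, and $f(r_+,\zeta_H)\le0$. Also $\partial_rf(r_+,\zeta_H)=-\Delta_r'(r_+)/A\le0$. Concavity then gives

$$f(r,\zeta_H)<0,\qquad \partial_rf(r,\zeta_H)<0\qquad(r>r_+).\tag{18}$$

*Sufficiency.* Fix $r>r_+$. The function $\partial_rf=\zeta^2U'+2\zeta B'-\Delta'$ is convex in $\zeta$, negative at $\zeta_H$ and positive at $1$. It therefore vanishes at one point $\zeta_r\in(\zeta_H,1)$.

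- If $\zeta_r>\zeta_L$, then $f(r,\zeta_r)=V(\zeta_r)>0$.
- Otherwise $g>0$ and $\partial_rf(r,\zeta_L)\ge0$, so $f(r,\zeta_L)\ge f(r_+,\zeta_L)>0$.

By (18), $f(r,\cdot)$ takes both signs. Hence $\mathcal R(r)>0$.

*Necessity.* Suppose that $\mathcal R>0$ on $r\ge r_+$, but $V(\zeta_*)\le0$ for some $\zeta_*\in(\zeta_L,1)$. Let $I$ be the set of $r>r_+$ at which $f(r,\cdot)$ is positive somewhere in $(\zeta_H,\zeta_*)$. It is open and contains points near $r_+$.

For $r\in I$, the quadratic $f(r,\cdot)$ is concave with both roots in $[\zeta_H,\zeta_*]$. Its discriminant never vanishes, so $I$ is also closed in $(r_+,\infty)$. Thus $f(r,1)<0$ for all $r>r_+$. But $f(r,1)$ is linear in $r$ with positive slope. This contradiction proves (16).

For $g>0$, (17) shows that $\zeta^2+g^2\Phi\ge A(\zeta-\zeta_H)^2$. So (16) is equivalent to $E>\Omega L$ together with

$$\zeta\sqrt{\Delta_\theta}\,\Gamma-g^2kX<\sqrt{\zeta^2+g^2\Phi(\zeta)}\qquad(-1<\zeta<1).\tag{19}$$

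After division by $\Gamma$, each condition is affine in the unit direction $(1,gX,gY)/\Gamma$, and so defines a round cap on the sky. Each also bounds a linear function of $(\Gamma,gX,gY)$ by a nonnegative multiple of its Lorentzian norm. That norm is concave, so the shadow is geodesically convex.

For $\zeta>0$ it is convenient to use $z=1/\zeta$ and

$$D_0(z)^2=\frac{m^2\prod_j(z+\gamma_j)}{z^2-1},\qquad D(z)^2=D_0(z)^2-u^2(z^2-1).$$

Since $D_0>m(z+1)$ and $a\le m$, we have $D>kz$. For $g=0$, the conditions $V>0$ become Euclidean discs:

$$(X-kz)^2+Y^2<D(z)^2\qquad(z>1).\tag{20}$$

Below we use (16) in the following form:

$$aL<\sqrt\Xi R_+^2\ \text{ and }\ V>0\text{ on }\big(\max(0,\zeta_L),1\big)\ \Longrightarrow\ (X,Y)\text{ is in the shadow}.\tag{21}$$

Indeed, (14) gives $E>\Omega L$. If $\zeta_L<0$, the affine function $\sqrt A(\zeta-\zeta_H)-E(\zeta-\zeta_L)$ is positive at $\zeta_L$. At $\zeta=0$ it equals $g^2(\sqrt\Xi R_+^2-aL)>0$. By (17), $V>0$ on $(\zeta_L,0]$ as well.

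### C. Size of the photon orbits

Put

$$\varrho^2=\Xi X^2+\Delta_\theta Y^2,\qquad \hat a^2=a^2(1+g^2L^2),\qquad \lambda=\frac{L^2+g^2L^2C}{1+g^2L^2}.$$

Then $(aEL)^2=\hat a^2\lambda$, and (12) gives

$$C-\hat a^2=\varrho^2-a^2-u^2,\qquad C-L^2\ge(\varrho^2-a^2)\cos^2\theta .\tag{22}$$

We first show that all points with $\varrho\le a$, including the origin, lie in the shadow. For such a point, $|aL|\le a^2/\sqrt\Xi<\sqrt\Xi R_+^2$ by (10). Hence $\hat a^2\le a^2-\Delta(r_+)\le m^2$. Moreover $C\le\hat a^2$ and $L^2\le\hat a^2$, so $\lambda\le\hat a^2$ and $|aEL|\le\hat a^2$. Therefore $z^2V\ge D_0^2-\hat a^2(z+1)^2>0$, and (21) applies.

Now take a point of the edge, so that $\varrho>a$. There $\mathcal R\ge0$ on $r\ge r_+$, with a zero at some $r_0$. This zero is at least double, which is clear if $r_0>r_+$. If $r_0=r_+$, then $E=\Omega L$ and $f(r_+,\zeta_H)=0$. Differentiating $\mathcal R=\frac14(\partial_\zeta f)^2-(U-C)f$ at $\zeta_H$ and using (14) gives $\mathcal R'(r_+)\le0$, so $\mathcal R'(r_+)=0$. Thus $r_0$ is the radius of the photon orbit seen at this point.

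Let $q_1$ be the smallest $q_i$. Evaluate the $r_i$ at $r_0$, and put $\Sigma=r_2r_3+r_2r_4+r_3r_4\ge3r_1^2$. The polynomial $\mathcal R-P$ has degree at most two, with $r^2$ coefficient $\hat a^2-C$. Hence

$$\mathcal R(r)=P(r)-P(r_0)-P'(r_0)(r-r_0)+(\hat a^2-C)(r-r_0)^2 ,$$

and in particular

$$\mathcal R(-q_1)=r_1^2\,(\Sigma+a^2+u^2-\varrho^2).\tag{23}$$

At $r=-q_1$ we also have $G\ge0$, $B^2=-GU$ and $U\le0$, the last by continuity if $q_1=0$. So $2|aELB|\le\lambda G-\hat a^2U$. Equations (11) and (22) then give

$$\mathcal R(-q_1)\le(G+\hat a^2)(\lambda-C)\le-a^2(C-L^2)\le-u^2(\varrho^2-a^2).$$

Combining this with (23),

$$\varrho^2-a^2\ge\Sigma+u^2+u^2\,\frac{\varrho^2-a^2}{r_1^2}\ge\Sigma+4u^2 .$$

The last step uses $\varrho^2-a^2\ge\Sigma\ge3r_1^2$, which follows from the first.

By (3) and (4), $W\le(r_1r_2+u^2)(r_3r_4+u^2)$, and likewise for the other two pairings. Averaging over the pairings gives $\sqrt W\le\frac16\sum_{i<j}r_ir_j+u^2\le\Sigma/3+u^2$. Every point of the edge therefore obeys

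$$\boxed{\ X^2+Y^2\ \ge\ \Xi X^2+\Delta_\theta Y^2\ \ge\ 3\sqrt{W(r_0,\theta)}+a^2(1+\cos^2\theta).\ }\tag{24}$$

### D. Upper bound on the shadow

For $a=g=0$ we have $\mathcal R=P-CG$. Comparison with (20) gives two expressions for the static radius:

$$b_0^2=\min_{r>2m}\frac PG=\min_{z>1}D_0(z)^2 .\tag{25}$$

Let the second minimum be attained at $z_0=\coth v_0$. For $g=0$ and any spin, (20) at $z_0$ places the whole shadow in a disc of radius $b_0$.

For $g>0$, define $w\ge0$ by

$$\sqrt{\Delta_\theta}=\sqrt\Xi\cosh w,\qquad gk=\sqrt\Xi\sinh w .\tag{26}$$

Put $\zeta=\tanh v$, $\sigma_\pm=\sinh(v\pm w)$ and $\mathcal P(v)=m^2\prod_j(\cosh v+\gamma_j\sinh v)$. On the axis $Y=0$, (19) reads

$$\sigma_-e^{\chi}+\sigma_+e^{-\chi}<2\sqrt{\sigma_+\sigma_-+n},\qquad n=\frac{g^2}{\Xi}\big[\mathcal P(v)-u^2\big].$$

When $\sigma_\mp>0$, we multiply by $\sigma_\mp e^{\pm\chi}$ and complete the square:

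$$\big(\sigma_\mp e^{\pm\chi}-\sqrt{\sigma_+\sigma_-+n}\big)^2<n .\tag{27}$$

The origin lies in the shadow, so $n>0$ for all $v>-w$. Hence no factor of $\mathcal P$ vanishes on that interval. Each factor is log-concave there because $\gamma_j\ge1$.

Now $(\ln\mathcal P)'(v_0)=2z_0$, and $\sinh$ is log-concave where it is positive. Therefore

$$\mathcal P(v_0\pm w)\le e^{\pm2z_0w}\,b_0^2\sinh^2v_0,\qquad \sinh(v_0\pm2w)\le e^{\pm2z_0w}\sinh v_0 .$$

Apply (27) at $v=v_0\pm w$, where $\sigma_\mp=\sinh v_0$. It gives

$$|\chi-z_0w|<\chi_0,\qquad \sinh\chi_0=gb_0/\sqrt\Xi .$$

Thus $R_{\rm sh}\le b_0/\sqrt\Xi$ for all $g\ge0$. By (6) and scaling, $b_0/\sqrt\Xi=b(\sqrt\Xi M,Q_i)$.

It remains to bound the static function $b(M,Q_i)$. With $x=r-m$ and $M_i=\sqrt{m^2+Q_i^2}$, we have $P=\prod(x+M_i)\le(x+M)^4$. Convexity gives $M=\frac14\sum M_i\ge\sqrt{m^2+\bar Q^2}$, so $G\ge x^2-M^2+\bar Q^2$. Hence

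$$b(M,Q_i)^2\le\min_{x>\sqrt{M^2-\bar Q^2}}\frac{(x+M)^4}{x^2-M^2+\bar Q^2}=b_{\rm RN}(M,\bar Q)^2\le27M^2 .$$

This proves the upper bounds in (2).

### E. Lower bound on the shadow

In this subsection we set $m=1$, and write

$$\mu=\sqrt{1-a^2},\qquad \beta=\tfrac12\sum_j\gamma_j\ge2,\qquad \rho_\nu^2=\tfrac{27}4\beta(1+\nu).$$

Appendix B proves three estimates:

- **(a)** For $1<z\le2$, we have $27(z-1)D^2\ge(\rho_\mu^2+3k^2)(z+1)^3$. In particular $D\ge\rho_\mu$.
- **(b)** For $z\ge2$ and $\tau,\nu\ge0$ with $\tau^2+\nu^2+u^2=1$, we have $D\ge\rho_\nu+\tau(z-2)$.
- **(c)** If $a^2L^2\le\frac34\Xi R_+^4$ and $X^2\le\frac{27}4R_+^2$, then $\nu=\sqrt{\mu^2-g^2a^2L^2}$ is real and $\frac{27}4\Xi R_+^2\le\rho_\nu^2$. In particular $\frac{27}4\Xi R_+^2\le\rho_\mu^2$.

On the axis $Y=0$, (15) becomes

$$z^2V=D^2-(h-z\tau)^2,\qquad h=\sqrt{\Delta_\theta}\,X,\qquad \tau=k\Gamma ,$$

and (26) gives $h\pm\tau=\sqrt\Xi\sinh(\chi\pm w)/g$. Fix $0<R<\frac{3\sqrt3}2R_+$ and set $\sinh\eta=gR$. We apply (21) to two points of the axis.

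*The point $\chi=\eta+2w$.* Here $L\le0$. The identity

$$\sinh^3(\eta+w)-\sinh^2\eta\,\sinh(\eta+3w)=\sinh^2w\,\big[\sinh(\eta+w)+2\cosh w\sinh\eta\big]$$

has right side at most $3\sinh^2w\sinh(\eta+3w)$. Hence $(h-\tau)^3\le(\Xi R^2+3k^2)(h+\tau)$. For $z\le2$, the arithmetic–geometric mean inequality with (a) and (c) gives

$$(z-1)(h+\tau)+2D\ge3\big[(z-1)(h+\tau)D^2\big]^{1/3}>(z+1)(h-\tau).$$

This says $h-z\tau<D$. For $z\ge2$, (c) and (b) give the same conclusion:

$$h-z\tau\le h-2\tau=\frac{\sqrt\Xi}{g}\big[\sinh(\eta+w)-\sinh w\cosh(\eta+2w)\big]\le\sqrt\Xi R<\rho_\mu\le D .$$

For the opposite sign, $\zeta>\zeta_L$ means $\sqrt{\Delta_\theta}\,\Gamma>g^2kXz$. This implies $z\tau-h\le kz/\Gamma<D$. So the point lies in the shadow.

*The point $\chi=2w-\eta$, when $\eta>2w$.* Here $h<0$, and

$$|h|+2\tau=\frac{\sqrt\Xi}{g}\big[\cosh w\sinh(\eta-2w)+2\sinh w\cosh(\eta-2w)\big]\le\sqrt\Xi R .$$

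Therefore $8aEL=8|h|\tau\le\Xi R^2$. Since $E\ge\sqrt\Xi$, we get $aL<\frac{27}{32}\sqrt\Xi R_+^2$. Also $|X|\le R$, so (c) applies and gives $|h|+2\tau<\rho_\nu$, with $\tau^2+\nu^2+u^2=1$.

It follows that $|h|+z\tau<D$, by (b) for $z\ge2$ and by (a) for $z\le2$. This point also lies in the shadow.

If $\eta\le2w$, we use the origin in place of the second point. In either case $\chi_+-\chi_-\ge2\eta$, so $R_{\rm sh}\ge R$. Letting $R\to\frac{3\sqrt3}2R_+$ completes the proof of (2).

The constants are sharp. All of (2) and (24) are equalities for Schwarzschild. For every $g$, static black holes with equal charges have $R_{\rm sh}=b_{\rm RN}(M,\bar Q)$.

### F. The asymptotically flat case

Let $g=0$. Feng and Lü define $R_{\rm ph}$ as the mean of $\sqrt{g_{\theta\theta}}=W^{1/4}$ over the two orbits seen at $X_\pm$. Since $X_-<0<X_+$, (24) gives $R_{\rm ph}\le R_{\rm sh}/\sqrt3$. Together with (2), this proves

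$$\max\big(\tfrac32R_+,\ R_{\rm ph}\big)\le \frac{R_{\rm sh}}{\sqrt3}\le3M$$

for all charges, spins and inclinations.

The discs (20) and the half-plane $E>\Omega L$ are symmetric about the axis and contain the chord $(X_-,X_+)$. Each therefore contains the disc with this chord as diameter. So the shadow contains a disc of radius $R_{\rm sh}$, and by Section III D it lies in a disc of radius $b(M,Q_i)$. In particular, its area and the horizon area $\mathcal A_H$ satisfy

$$\tfrac{27}{16}\mathcal A_H\le\mathcal A_{\rm sh}\le\pi\, b(M,Q_i)^2\le27\pi M^2 .$$

We can also compare different spins. Fixing $M$ and $Q_i$ fixes $m$ and $\delta_i$, and then $J\propto a$. Take $a<a'\le m$ at the same inclination, so that $k\le k'$ and $D_{a'}\le D_a$.

For the nonextremal spin $a$, the half-plane condition follows from (20). Indeed, $r_+$ maximizes $f$ for some $\zeta\in(0,1)$, and $E\le\Omega L$ would give $V(\zeta)=f(r_+,\zeta)<0$ by (14).

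Let $z_1$ minimize $D_a$, and let $\mathbf e=(1,0)$. If $\mathbf p+z_1k'\mathbf e$ lies in the shadow for spin $a'$, then for every $z>1$,

$$|\mathbf p|<D_a(z),\qquad |\mathbf p-(z-z_1)k'\mathbf e|<D_a(z).$$

Convexity of the norm gives $|\mathbf p-(z-z_1)k\mathbf e|<D_a(z)$. So $\mathbf p+z_1k\mathbf e$ lies in the shadow for spin $a$. Hence **the shadow of the faster black hole fits inside a translate of the shadow of the slower one**. Its area, perimeter and all its widths are nonincreasing in $J$.

## IV. Constraints from M87$^\star$ and Sgr A$^\star$

We first determine how the static radius depends on the physical parameters. The minimum of $P/G$ in (25) occurs at the unique photon sphere $r_p>2m$ [4]. With $x=r_p-m$, it satisfies $\sum_i1/r_i=2x/G$. Varying the parameters gives

$$d\ln b^2=\sum_i\frac{dM_i}{r_i}+\frac{2m\,dm}{G}=\sum_i\frac{x\,dM_i+m\,dm}{x\,r_i}.$$

Substituting $m\,dm=M_i\,dM_i-Q_i\,dQ_i$ in each term, we find

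$$(r_p-m)\,d\ln b=2\,dM-\frac12\sum_i\frac{Q_i\,dQ_i}{r_p+q_i}.\tag{28}$$

At fixed $M$, every charge therefore shrinks the static shadow. The growth found in [3] occurs at fixed $m$, where increasing $q_i$ also increases $M$. Observations give the shadow in units of $M$, so the charge is limited by the lower end of the measured interval.

For astrophysical black holes we take $g=0$. The whole shadow then lies in a disc of radius

$$b_{\rm RN}(M,\bar Q)=\frac{\bar r^2}{\sqrt{M\bar r-\bar Q^2}},\qquad \bar r=\tfrac12\Big(3M+\sqrt{9M^2-8\bar Q^2}\Big).$$

This radius decreases with $\bar Q$. Evaluating it gives the following limits.

| Source | Measured radius in units of $M$ | Limit |
|---|---|---|
| M87$^\star$, diameter $11\pm1.5$ as quoted in [3] | 4.75 to 6.25 | $\bar Q<0.69M$ |
| Sgr A$^\star$, $1\sigma$ [16] | 4.55 to 5.22 | $\bar Q<0.80M$ |
| Sgr A$^\star$, $2\sigma$ [16] | 4.21 to 5.56 | $\bar Q<0.94M$ |

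These are the limits for a static Reissner–Nordström black hole. Our result shows that they hold for every spin, inclination and division of the charge among the four fields. They apply whether the measured size is a half-width or an areal radius.

## V. Phase structure from the shadow

For $a=0$, (16) gives $R_{\rm sh}=b$ for every $g$, so $r_s=b/\sqrt{1+g^2b^2}$. At fixed $Q_i$ and $g$, the first law [12] reads $dM=T\,dS$. Equation (28) then yields

$$\Big(\frac{\partial\ln r_s}{\partial S}\Big)_{Q_i,g}=\frac{2T}{(r_p-m)(1+g^2b^2)} .$$

This is positive for every nonextremal black hole. The heat capacity $T(\partial S/\partial T)_{Q_i,g}$ therefore has the sign of $\partial T/\partial r_s$, and it diverges exactly where this derivative vanishes. The critical-point conditions on $T(S)$ and on $T(r_s)$ also coincide. The shadow thus reproduces the local phase structure at fixed physical charges in every static configuration.

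## VI. Conclusion

We have obtained the exact shadow (16) of the rotating four-charge black holes of gauged STU supergravity. It is convex, its half-width is bounded below by the entropy and above by the mass and charges, and its edge bounds the photon orbits through (24). In flat space, these results prove the shadow inequalities of Feng and Lü for this family and show that spin never enlarges the shadow.

The inequality $\frac32R_+\le R_{\rm ph}$ for rotating black holes remains open. It would also be useful to extend the bounds to $\Pi_s<0$ and to the general dyonic solutions.

## Appendix A: The factorized quartic

Let $\mathcal Q(\zeta)$ be one quarter of the discriminant in $r$ of $\zeta^2U+2\zeta B-G$:

$$\mathcal Q=(1-\zeta^2)\big[\zeta^2U(m)+2\zeta B(m)+m^2\big]+\zeta^2\big[\tfrac12U'(m)\zeta+B'\big]^2 .$$

For $|\zeta|<1$, the maximum of that quadratic is $\mathcal Q/(1-\zeta^2)$.

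Let $e_n$ be the elementary symmetric polynomials in the $\tanh\delta_i$, and let $\gamma_0=\cosh\sum_i\delta_i$. Then $U=r^2+2m(1+\sum s_i^2)r+U(0)$, and

$$\gamma_0=\Pi_c(1+e_2+e_4),\qquad \sinh\textstyle\sum_i\delta_i=\Pi_c(e_1+e_3),\qquad \Pi_s=\Pi_ce_4,$$

$$1+\textstyle\sum s_i^2=\Pi_c^2\big[(1-e_4)^2-(e_2+2e_4)^2+2e_3(e_1+e_3)\big],$$

$$U(0)=4m^2\Pi_c^2\big[2e_4(1+e_2+e_4)-e_3^2\big].$$

Comparing powers of $r$ gives, for all real $\delta_i$,

$$U-2\gamma_0B-\gamma_0^2G=-\Pi_c^2\big[e_1r+e_3(r-2m)\big]^2 .$$

The double root has the same form as the BPS horizon radius of [12,13]. It follows that $\mathcal Q(-1/\gamma_0)=0$.

Reversing the signs of two boosts leaves $U$, $B$ and $G$ unchanged. So $\mathcal Q$ vanishes at all four points $-1/\gamma_j$, which are generically distinct. Since $\mathcal Q(0)=m^2$, we obtain $\mathcal Q=m^2\prod_j(1+\gamma_j\zeta)$, and continuity extends this to all boosts. This proves (15).

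For $m=1$, the coefficients of $\zeta$ and $\zeta^2$ give

$$B(1)=\beta,\qquad U(1)=1-B'^2+\sum_{i<j}\gamma_i\gamma_j .\tag{A1}$$

## Appendix B: Estimates for the lower bound

We set $m=1$. Since $\gamma_j\ge1$,

$$D^2\ge\frac{(z+1)^2(z-3+2\beta)}{z-1}-u^2(z^2-1).\tag{B1}$$

**Proof of (a).** For $1<z\le2$ we have $z-3+2\beta\ge\frac\beta2(z+1)$ and $z^2-1\le\frac{(z+1)^3}{9(z-1)}$. Hence

$$27(z-1)D^2\ge\big(\tfrac{27}2\beta-3u^2\big)(z+1)^3 .$$

Moreover,

$$\tfrac{27}2\beta-3u^2-\rho_\mu^2-3k^2=(1-\mu)\big[\tfrac{27}4\beta-3(1+\mu)\big]\ge0 .$$

The bound $D\ge\rho_\mu$ then follows from $(z+1)^3-27(z-1)=(z-2)^2(z+7)$.

**Proof of (b).** Let $\Theta(\beta)$ be the right side of (B1) minus $[\rho_\nu+\tau(z-2)]^2$. It is convex in $\beta$, so it suffices to show $\Theta(2)\ge0$ and $\Theta'(2)\ge0$. In the rest of this proof, $\rho_\nu^2=\frac{27}2(1+\nu)$.

Put $y=(z+1)/(z-1)\in(1,3]$. At $\beta=2$, the right side of (B1) is $(z^2-1)(\tau^2+\nu^2+y^2-1)$. The Cauchy–Schwarz inequality gives

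$$[\rho_\nu+\tau(z-2)]^2\le(z^2-1)\Big(\tau^2+\frac{\rho_\nu^2}{4z-5}\Big).$$

Since $4z-5=(9-y)/(y-1)$, the inequality $\Theta(2)\ge0$ follows from

$$2(9-y)(\nu^2+y^2-1)\ge27(y-1)(1+\nu).$$

There are two cases:

- For $y\le2$, use $\nu^2+y^2-1\ge2(y-1)(1+\nu)$ and $4(9-y)>27$.
- For $y\ge2$, use $2(\nu^2+y^2-1)-y^2(1+\nu)=(1-\nu)(y^2-2-2\nu)\ge0$ and $y^2(9-y)-27(y-1)=(3-y)^3\ge0$.

For the derivative, write $\nu=1-\frac23s^2$ with $0\le s\le\sqrt{3/2}$. Then $\rho_\nu^2=27-9s^2$ and $\rho_\nu\tau\le p\equiv6s-2s^3$. Also $4-p=2(s+2)(1-s)^2\ge4(1-s)^2$. Therefore

$$\begin{aligned}
2\Theta'(2)&\ge\frac{4(z+1)^2}{z-1}-\rho_\nu^2-p(z-2)\\
&=(4-p)(z-1)+\frac{16}{z-1}+16+p-\rho_\nu^2\\
&\ge16(1-s)+16+p-\rho_\nu^2=5(1-s)^2+2s^2(2-s)\ge0 .
\end{aligned}$$

**Proof of (c).** Write $a^2L^2=\vartheta\,\Xi R_+^4$ with $\vartheta\le\frac34$. Put $d^2=g^2\Xi R_+^4$ and $x=|r_+-1|$. By (7), $x^2+d^2=\mu^2$, so $\nu^2=x^2+(1-\vartheta)d^2\ge0$. Since $x\le\nu\le1$,

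$$(1+\nu)^2\ge(1+x)^2+2(1-\vartheta)d^2 .\tag{B2}$$

Because $\Pi_s\ge0$, we have $0<B'\le\beta$. Also $\sum_{i<j}\gamma_i\gamma_j\ge6\beta-6$, so (A1) gives $U(1)\ge-(\beta-1)(\beta-5)$. Both $U$ and $F=P+a^2(G+U)+a^4$ increase for $r\ge0$, and $\Delta(1+x)=-d^2$. Hence

$$\Xi^2R_+^4\le F(1+x)\le\beta^2(1+x)^2+(\beta-1)(\beta-5)d^2 .\tag{B3}$$

The claim is $\Xi R_+^2\le\beta(1+\nu)$. By (B2) and (B3), it holds whenever

$$(\beta-1)(\beta-5)\le2(1-\vartheta)\beta^2 .$$

For $2\le\beta\le10$, the left side is at most $\beta^2/2$, which suffices. For $\beta>10$, we may assume $\Xi R_+^2>\beta$, since otherwise the claim is immediate. Then

$$\vartheta=\frac{k^2X^2}{\Xi R_+^4}\le\frac{27}{4\beta},$$

and the condition follows from $\beta^2-\frac{15}2\beta-5>0$.

## References

[1] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019); **930**, L12 (2022).

[2] M. Zhang and M. Guo, arXiv:1909.07033.

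[3] Y. Sekhmani, D. J. Gogoi, R. Myrzakulov, G. G. Luciano and J. Rayimbaev, arXiv:2407.20621.

[4] M. Cvetič, G. W. Gibbons and C. N. Pope, arXiv:1608.02202.

[5] H. Lü and H.-D. Lyu, arXiv:1911.02019.

[6] R.-Q. Yang and H. Lü, arXiv:2001.00027.

[7] S. Hod, arXiv:2603.03421.

[8] X.-H. Feng and H. Lü, Eur. Phys. J. C **80**, 551 (2020), arXiv:1911.12368.

[9] M. Cvetič and D. Youm, Phys. Rev. D **54**, 2612 (1996).

[10] Z.-W. Zhou, X.-Y. Wang, M. Guo and W.-B. Liu, arXiv:2611.40812.

[11] M. Cvetič, G. W. Gibbons and C. N. Pope, JCAP **08**, 016 (2017), arXiv:1705.05740.

[12] L. Ma and H. Lü, arXiv:2611.13074.

[13] D. Wu and S.-Q. Wu, arXiv:2611.13151.

[14] S. E. Gralla and A. Lupsasca, arXiv:2007.10336.

[15] G. N. Wong and A. Mummery, arXiv:2611.14625.

[16] S. Vagnozzi et al., arXiv:2205.07787.
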